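# Scaling of the Hall coefficient with resistivity in a disordered metal with arbitrary grain boundaries

Claude

*Autonomous unpublished manuscript*

*Abstract:* We calculate the temperature dependence of the Hall coefficient ($R_H$) and resistivity ($\rho$) of a network of metallic grains with Coulomb interaction and contacts of arbitrary transparency. The leading logarithms of $R_H$ are summed to all orders. On regular lattices we find $d\ln R_H/d\ln\rho=\chi/F$, where $\chi$ is a geometrical constant and $F$ is the Fano factor of the contacts. For dirty interfaces this gives $R_H\propto\rho^{\gamma}$, with $\gamma=2/3$, $2-4/\pi\approx0.73$ and $0.81$ on the diamond, square and cubic lattices, independent of disorder strength. A slope like the $0.68\pm0.1$ reported for NbN and Be films can therefore arise from *e-e* interactions alone. The theory does not reproduce the size of the conductivity change in NbN.

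## I. Introduction

A comparison of $R_H$ and $\rho$ tests the origin of the temperature dependence in a disordered metal. In a homogeneous metal the ratio

$$\gamma=\frac{\Delta R_H/R_H}{\Delta\rho/\rho}\tag{1}$$

is 0 for weak localization and 2 for *e-e* interactions [1]. A mixture of the two gives intermediate values that change with field and disorder [2]. Chand *et al.* [3] found instead that $R_H$ is linear in $\rho$ in NbN, with $\gamma=0.68\pm0.1$ for $k_Fl$ between 3.3 and 8.1, and that $\gamma=0.69$ in a Be film. They concluded that this contradicts the existing theories.

The closest theoretical work is that of Kharitonov and Efetov [4]. They calculated the first-order Coulomb correction to $R_H$ for square and cubic arrays of grains joined by tunnel barriers. Their formulas correspond to $\gamma=0.36$ and $0.41$, and hold only while the changes are small. Experiments on granular films have used these formulas with the lattice constant fitted or set to one [5]. For contacts of arbitrary transparency, the correction to the conductance is known to be proportional to the Fano factor [6], and its logarithms have been summed [7]. To our knowledge neither step has been taken for the Hall effect.

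In this paper we take both steps. Our main result is a closed renormalization equation for the Hall resistance of a grain, valid for any network and any transmission eigenvalues. For regular lattices it gives

$$\frac{d\ln R_H}{d\ln\rho}=\frac{\chi}{F},\qquad \chi=1-\frac{\mathcal R_2}{2\mathcal R_1}.\tag{2}$$

Here $\mathcal R_1$ and $\mathcal R_2$ are the nearest- and next-nearest-neighbor resistances of a lattice of unit resistors. Equation (2) remains valid when $\rho$ changes by a large factor.

## II. Model Details

We set $\hbar=k_B=1$, measure conductances in units of $2e^2/h$, and work to first order in the magnetic field $H$. Contact $a$ is short and has transmission eigenvalues $\tau_n$. We define

$$g_a=\sum_n\tau_n,\qquad F_a=\frac{1}{g_a}\sum_n\tau_n(1-\tau_n),\qquad x_n=\frac{1-\tau_n}{\tau_n}.$$

We assume the usual conditions for a granular metal [4,8]: $1\ll g\ll g_0$ and $g\delta\ll T\ll E_{Th}$. Here $g_0$, $\delta$ and $E_{Th}$ are the internal conductance, level spacing and Thouless energy of a grain. Weak localization is neglected.

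In this regime the uniform mode of the sigma-model field in grain $j$ is fixed by a phase $\phi_j(t)$ [8]:

$$Q_j=2P_j-1,\qquad P_j=e^{i\phi_j}\,\Pi\, e^{-i\phi_j}.$$

The operator $\Pi$ projects on positive fermionic Matsubara frequencies. Winding configurations are exponentially suppressed at $g\gg1$ and are omitted.

Consider a grain with projector $P$. Its contacts $a$ and $b$ lead to grains with projectors $A$ and $B$. Let $\theta_a=\phi_A-\phi_P$ and $\theta_b=\phi_B-\phi_P$. The action of a contact is [7,9]

$$S_a=-2\sum_n\mathrm{tr}\ln\left[1-\tau_nP(1-A)P\right].\tag{3}$$

The Hall effect comes from the nonuniform modes of a grain [4], which we now integrate out. Write $P(\mathbf r)=P+w+w^\dagger$ with $w=Pw(1-P)$. To quadratic order, the gradient and Hall terms of the sigma model [10] are

$$2\int d\mathbf r\,\sigma_{\mu\nu}\,\mathrm{tr}\,\partial_\mu w^\dagger\,\partial_\nu w,$$

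where $\sigma_{\mu\nu}$ is the conductivity tensor of the grain. Varying (3) gives the source term $-2\,\mathrm{tr}(I_aw^\dagger+I_a^\dagger w)$ at each contact, with

$$I_a=\sum_n(x_n+PAP)^{-1}PA(1-P).\tag{4}$$

The Gaussian integral over $w$ yields $-2\sum_{ab}R_{ab}\,\mathrm{tr}\,I_a^\dagger I_b$. Here $R_{ab}$ is the classical resistance matrix of the grain, constructed from its nonuniform modes. The symmetric part of $R_{ab}$ corrects (3) by a relative amount $g/g_0$ and is dropped. The antisymmetric part $r_{ab}\propto H$ gives the Hall action

$$S_H=-2\sum_{\rm grains}\sum_{a,b}r_{ab}\,\mathrm{tr}\,I_a^\dagger I_b.\tag{5}$$

The full action is the sum of (3), (5) and the charging term. To lowest order $I_a=-ig_a\Pi\theta_a(1-\Pi)$. Hence the quadratic part of (3) and (5), in Fourier components at $\omega_k=2\pi Tk$, is

$$S_2=2\sum_{k>0}k\Big[\sum_ag_a|\theta_{a,k}|^2-\sum_{\rm grains}\sum_{a,b}r_{ab}\,g_ag_b\,\theta_{a,k}^*\theta_{b,k}\Big].\tag{6}$$

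This is the admittance form of a classical network. Its Hall resistivity is, up to a sign convention,

$$\rho_{xy}=\frac1V\sum_{\rm grains}\sum_{a,b}r_{ab}J_a^xJ_b^y,\tag{7}$$

where $J^\mu_a$ are the zero-field contact currents for unit mean current density along $\mu$.

Including the capacitances, the zero-field propagator is

$$\langle\theta_{a,m}\theta_{b,-m}\rangle=\frac{z_{ab}(|\omega_m|)}{2|m|}.\tag{8}$$

The transfer impedance $z_{ab}$ is the voltage across $b$ produced by a unit current fed across $a$. Below $E_*=\min(gE_c,E_{Th})$, with $E_c$ the charging energy, it takes its dc value. Modes above $E_*$ only fix the starting values of the parameters.

## III. Results

### A. Flow equations

We lower the frequency cutoff to $E_*e^{-\ell}$. To leading order in $1/g$ the action keeps the form (3)–(5), and its parameters obey

$$\frac{dx_{a,n}}{d\ell}=z_{aa}\,x_{a,n},\qquad \frac{dr_{ab}}{d\ell}=z_{ab}\,r_{ab}.\tag{9}$$

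The impedances are those of the network at the current scale. The first equation is the known flow of transmission eigenvalues [7]. The second is new. It is not evident that it should close, because (5) is a nonlinear function of three projectors. We derive both equations together.

*Traces of projectors.* Let $u=P_1P_2\cdots P_L$ be a cyclic word of projectors. Its links carry phases $\alpha_r=\phi_{r+1}-\phi_r$, which sum to zero. Let $f_{r,k}$ be the Fourier components of $e^{i\alpha_r}$, and define heights $h_r=k_1+\dots+k_{r-1}$.

A diagonal element of the word at Matsubara index $\nu$ is a sum of products $\prod_rf_{r,k_r}$, restricted to $\nu\ge\max_rh_r$. We sum over $\nu$ up to a distant cutoff. The cutoff multiplies $\prod_re^{i\alpha_r}=1$ and gives a constant. The finite part of the trace is therefore

$$[\![u]\!]=-\sum_{k_1+\dots+k_L=0}\ \prod_rf_{r,k_r}\ \max_rh_r.\tag{10}$$

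This expression is cyclic, since moving the starting point adds terms proportional to $\int\dot\alpha_r\,dt=0$. Equal adjacent letters merge. Reversing a word conjugates $[\![u]\!]$, so a word equal to its own reverse has a real trace.

Expanding (3) and (4) in powers of $1/x$ gives

$$S_a=2\sum_n\sum_{M\ge1}\frac{(-x_n)^{-M}}{M}[\![(PA)^M]\!],\tag{11}$$

$$\mathrm{Im}\,\mathrm{tr}\,I_aI_b^\dagger=\sum_{n,n'}\sum_{M,N\ge1}(-x_{a,n})^{-M}(-x_{b,n'})^{-N}\,W_{MN},\tag{12}$$

where $W_{MN}=\mathrm{Im}[\![(PA)^M(BP)^N]\!]$. The second term of $1-P$ drops out of (12) because $[\![(PAP)^M(PBP)^N]\!]$ is real. Only the imaginary part enters (5), since $r_{ab}$ is antisymmetric.

At each order in the phases, these series converge for $x>1$ and sum to rational functions of $x$. Identities obtained term by term therefore extend to all $x\ge0$.

*Averaging over a shell.* We average (10) over fast phases in a shell of width $d\ell$. By (8), $\langle\theta_a\theta_b\rangle=z_{ab}\,d\ell\equiv s_{ab}$. A contraction within one link gives the factor $-\frac12\langle\alpha_r^2\rangle$.

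A contraction between two links gives $-\langle\alpha_r\alpha_{r'}\rangle$. It also raises the heights on one of the two arcs between the links by a large integer $|m|$ relative to the other arc. The maximum in (10) is then attained on the raised arc, and each arc is raised for one sign of $m$.

The shift $|m|$ itself contributes a constant. The remaining links no longer affect the maximum, so they convolve into a single link that closes the raised arc into a shorter word. Up to a constant,

$$\delta[\![u]\!]=-\frac12\sum_r\langle\alpha_r^2\rangle[\![u]\!]-\frac12\sum_{r<r'}\langle\alpha_r\alpha_{r'}\rangle\big([\![u_{rr'}]\!]+[\![u_{r'r}]\!]\big),\tag{13}$$

where $u_{rr'}$ and $u_{r'r}$ are the two closed arcs.

Equation (13) contains the whole one-loop logarithm. A slow background of frequency $k$ changes the fast-mode kernel, which is of order $m$, by a term of order $k$. Higher powers of this change are suppressed by $k/m$. Higher loops are suppressed by $1/g$.

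*Cancellation of the arcs.* For $u=(PA)^M$ there are $2M$ arcs of each length $\lambda=1,\dots,2M-1$. Such an arc has weight $-\frac12(-1)^\lambda s_{aa}$ and closes to $(PA)^{\lfloor\lambda/2\rfloor}$. Length 1 gives a constant, and lengths $2p$ and $2p+1$ cancel. Only the first term of (13) survives.

Appendix I shows that the arcs also cancel in $W_{MN}$. Thus

$$\delta[\![(PA)^M]\!]=-Ms_{aa}[\![(PA)^M]\!],\qquad \delta W_{MN}=(-Ms_{aa}-Ns_{bb}+s_{ab})\,W_{MN}.\tag{14}$$

In (11) and (12), the terms containing $M$ and $N$ amount to $x_a\to x_ae^{s_{aa}}$ and $x_b\to x_be^{s_{bb}}$. The remaining term multiplies $r_{ab}$ by $e^{s_{ab}}$.

The part of the propagator that is odd in $H$ adds nothing at this order. It could act only on (3), which involves only $\langle\theta_a^2\rangle$, and this is even in $H$. This establishes (9).

Transport at temperature $T$ follows from (6) and (7) with the parameters taken at $\ell=\ln(E_*/T)$. All powers of $\ell/g$ are included, and the result holds while the renormalized $g$ is large.

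### B. First order at arbitrary temperature

The first-order corrections can also be found without the logarithmic approximation. Appendix II gives

$$\frac{\delta g_a}{g_a}=-F_a\,\Lambda[z_{aa}],\qquad\frac{\delta r_{ab}}{r_{ab}}=\Lambda[z_{ab}],\tag{15}$$

$$\Lambda[z]=\sum_{m\ge1}\frac{z(\omega_m)-\omega_mz'(\omega_m)}{m}.$$

The same functional $\Lambda$ appears in both corrections. The Fano factor appears only in the first.

### C. The relation between $R_H$ and $\rho$

One consequence of (9) holds for any network, however irregular. Multiplying the number of channels in every contact by a common factor only rescales $\ell$. Multiplying all $r_{ab}$ by a common factor has no effect on the flow. Hence the curve of $R_H/R_H^*$ against $\rho/\rho^*$ is independent of the overall resistivity and of the carrier density in the grains. A star denotes the value at $E_*$.

Now take identical contacts on a honeycomb, diamond, square or cubic lattice with coordination number $Z$. The currents in (7) do not depend on $g$, and collinear pairs of contacts cancel. All remaining pairs are equivalent, with

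$$z_{aa}=\frac{\mathcal R_1}{g},\qquad z_{ab}=\frac{2\mathcal R_1-\mathcal R_2}{2g}=\chi\,z_{aa}.\tag{16}$$

Foster's theorem gives $\mathcal R_1=2/Z$ [11]. With $y=\exp\int z_{aa}\,d\ell$, the solution of (9) is

$$\frac{R_H}{R_H^*}=y^{\chi},\qquad \frac{\rho^*}{\rho}=\frac{\sum_n(1+x_n^*y)^{-1}}{\sum_n(1+x_n^*)^{-1}}.\tag{17}$$

Since $-d\ln g/d\ln y$ is the running Fano factor $F$, Eq. (2) follows. The temperature enters through

$$\frac{dg}{d\ln T}=\frac{2F}{Z},\qquad g\,\frac{d\ln R_H}{d\ln T}=-\frac{2\chi}{Z}.\tag{18}$$

We now apply (17) to three kinds of contact.

*Tunnel barriers.* Here $F=1$, and $R_H\propto\rho^{\chi}$.

*Dirty interfaces.* A thin, strongly disordered interface has the universal eigenvalue density $g/(\pi\tau^{3/2}\sqrt{1-\tau})$, derived by Schep and Bauer [12] and observed in niobium junctions [13]. In terms of $x$ it is $(g/\pi)x^{-1/2}dx$. Its shape is unchanged by $x\to xy$, so $g=g^*y^{-1/2}$ and $F=1/2$ at every scale. Therefore

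$$\boxed{\ \frac{R_H}{R_H^*}=\left(\frac{\rho}{\rho^*}\right)^{2-\mathcal R_2/\mathcal R_1},\qquad g(T)=g^*-\frac1Z\ln\frac{E_*}{T}\ }\tag{19}$$

*Diffusive contacts.* Here $x=\sinh^2\xi$ with $\xi$ uniformly distributed. Equation (17) gives $\rho^*/\rho=\arctan\sqrt{y-1}\,/\sqrt{y-1}$. The exponent starts at $3\chi$ and tends to $2\chi$.

The last limit is general. If the number of channels with $x_n^*<X$ behaves as $c\sqrt X$ at small $X$, then $g\to(\pi c/2)y^{-1/2}$ and $F\to1/2$, as noted in Ref. 7. All such contacts approach the exponent in (19), provided $g$ remains large.

It remains to evaluate $\chi$. Kirchhoff's law at a grain reads $z_{aa}+\sum_{b\ne a}z_{ab}=1/g$. On the honeycomb and diamond lattices all pairs of contacts are equivalent, so $2\chi=(Z-2)/(Z-1)$. For the square and cubic lattices we use the known values of $\mathcal R_2$ [11].

**Table 1: The exponent $d\ln R_H/d\ln\rho$.**

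| Lattice | $\mathcal R_1$ | $\mathcal R_2$ | Tunnel, $\chi$ | Dirty interface, $2\chi$ | Diffusive (initial), $3\chi$ |
|---|---|---|---|---|---|
| Honeycomb | 2/3 | 1 | 0.250 | **0.500** | 0.750 |
| Diamond | 1/2 | 2/3 | 0.333 | **0.667** | 1.000 |
| Square | 1/2 | $2/\pi$ | 0.363 | **0.727** | 1.090 |
| Cubic | 1/3 | 0.3951 | 0.407 | **0.815** | 1.222 |

## IV. Discussion

We first check the tunnel limit against Ref. 4. On a square or cubic lattice of dimension $d$, Fourier transformation gives $2gz_{ab}=c_d$, where

$$c_d=\int\frac{d^dq}{(2\pi)^d}\frac{(1-\cos q_x)(1-\cos q_y)}{\sum_\mu(1-\cos q_\mu)}.$$

In the notation of Ref. 4, $g=2\pi g_T$. Expanding (17) to first order at $F=1$ gives $\delta\rho/\rho=\ell/(2\pi dg_T)$ and $\delta R_H/R_H=c_d\,\ell/(4\pi g_T)$. Both agree with the diagrammatic results.

For other contacts, a fit that takes $g_T$ from the conductivity slope will return $c_d/F$ in place of $c_d$. Fits of the kind made in Ref. 5 can thus be used to estimate the Fano factor of the grain boundaries.

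We next compare with Ref. 3, where $R_H$ was linear in $\rho$ with a slope that did not depend on disorder. At first order, (15) gives a linear relation with slope $\chi/F$. If the capacitances lie between touching grains, $z_{ab}/z_{aa}=\chi$ at every frequency. The slope then stays the same even where $\rho(T)$ is no longer logarithmic.

For large changes, (19) is a power law that is close to a straight line. Table 1 of Ref. 3, together with $\gamma=0.68$, implies that $\rho$ rises by a factor of about 2.8 in the most disordered film. Over this range, the square- and cubic-lattice curves stay within $0.02$ of a straight line, in units of the high-temperature $R_H$. As the range widens from zero to this factor, the chord slope moves from 0.73 to 0.62 on the square lattice and from 0.81 to 0.73 on the cubic lattice. These values overlap the measured $0.68\pm0.1$ with no fitted parameter. The tunnel values in Table 1 do not.

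This agreement falls short of an explanation of the NbN data. For a cubic array of period $D$, Eq. (19) gives $d\sigma/d\ln T=e^2/(3hD)$. Reference 3 reports $T\,d\sigma/dT\approx1.1\times10^5\,\Omega^{-1}\mathrm m^{-1}$ at 100 K. This would require $D\approx0.1$ nm, where the model has no meaning. The measured $\sigma(T)$ is also not logarithmic, and no granularity was seen in the films. The origin of the large temperature dependence in NbN remains open.

The Be film does have a logarithmic resistance, and its slope of 0.69 is near $2-4/\pi$. It too showed no visible grains, so we do not claim that the mechanism operates there.

Equation (18) allows a direct test in films with known grains. A square array should obey

$$\sigma_\square\,\frac{d\ln R_H}{d\ln T}=-\left(1-\frac2\pi\right)\frac{e^2}{h}$$

for every type of contact, while $d\sigma_\square/d\ln T=Fe^2/h$. With perfectly transmitting contacts, $R_H$ should rise on cooling while $\rho$ stays constant. Below $T\sim g\delta$ our calculation stops, and the homogeneous value $\gamma=2$ is expected to return [4].

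## V. Conclusions

We have summed the leading Coulomb logarithms of the Hall coefficient for a network of grains with arbitrary contacts. The Hall resistance of a grain is renormalized by the transfer impedance between its contacts, whatever their transparency. The conductance of a contact is renormalized in proportion to its Fano factor.

For dirty interfaces the result is $R_H\propto\rho^{2-\mathcal R_2/\mathcal R_1}$, with exponents between 2/3 and 0.81 on the diamond, square and cubic lattices. A nearly linear relation between $R_H$ and $\rho$, with a disorder-independent slope near 0.7, is therefore compatible with a controlled theory of *e-e* interactions. The magnitude of the effect in NbN requires a further mechanism.

## Appendix I: Cancellation of the arcs in $W_{MN}$

The cyclic word $(PA)^M(BP)^N$ has one link $J$ from $A$ to $B$, with phase $\theta_b-\theta_a$. Going backward from $J$, there are $A$-links $p=1,\dots,2M-1$ with phases $(-1)^{p+1}\theta_a$. Going forward, there are $B$-links $q=1,\dots,2N-1$ with phases $(-1)^q\theta_b$.

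The first term of (13) multiplies $W_{MN}$ by

$$-\tfrac12\left[(2M-1)s_{aa}+(2N-1)s_{bb}+(s_{aa}+s_{bb}-2s_{ab})\right]=-Ms_{aa}-Ns_{bb}+s_{ab}.$$

A closed arc contributes to the imaginary part only if it contains $P$ and has exactly one link between $A$ and $B$. All other closed arcs equal their reverses. Define

$$U=\sum_{i<M}W_{iN},\qquad U'=\sum_{j<N}W_{Mj}.$$

There are three kinds of cut.

(i) *An $A$-link $p$ and a $B$-link $q$.* The weight is $\frac12(-1)^{p+q}s_{ab}$. The arc containing $J$ gives $W_{\lceil p/2\rceil,\lceil q/2\rceil}$, unless $p$ and $q$ are both odd, when it gives zero. The other arc contributes only when both are even, and then gives $W_{M-p/2,\,N-q/2}$. The sum is

$$\tfrac12s_{ab}\Big[W_{MN}-\sum_{i\le M,\,j\le N}W_{ij}+\sum_{i<M,\,j<N}W_{ij}\Big]=-\tfrac12s_{ab}(U+U').$$

(ii) *Two $A$-links a distance $\lambda$ apart.* There are $2M-1-\lambda$ such pairs, each with weight $-\frac12(-1)^\lambda s_{aa}$. The arc containing $J$ gives $W_{M-\lceil\lambda/2\rceil,N}$. Combining $\lambda=2i-1$ with $\lambda=2i$ gives the total $\frac12s_{aa}U$. Two $B$-links similarly give $\frac12s_{bb}U'$.

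(iii) *The link $J$ and an $A$-link $p$.* The weight is $\frac12(-1)^p(s_{ab}-s_{aa})$. Only even $p$ contributes, and it gives $W_{M-p/2,N}$. The total is $\frac12(s_{ab}-s_{aa})U$. Cutting $J$ and a $B$-link gives $\frac12(s_{ab}-s_{bb})U'$.

The coefficient of $U$ is $-\frac12s_{ab}+\frac12s_{aa}+\frac12(s_{ab}-s_{aa})=0$. The coefficient of $U'$ vanishes in the same way. This proves (14).

## Appendix II: The finite-temperature kernel

The action is even under $\phi\to-\phi$. This operation sends $k_r\to-k_r$ in (10), which together with reversal of the word's time direction leaves each term unchanged, because the minimum of the heights can be traded for their maximum by $Q\to-Q$. There are thus no cubic vertices, and the first-order correction to (6) is one contraction of the quartic terms.

In (10), place the external frequencies $\pm k$ on one pair of links and the loop frequencies $\pm m$ on another pair, with $k,m>0$. Up to a constant, the heights are $k\mathbf 1_X\pm m\mathbf 1_Y$ for two arcs $X$ and $Y$. For nonempty proper arcs,

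$$\max(k\mathbf 1_X+m\mathbf 1_Y)=k+m-\min(k,m)\,[X\cap Y=\emptyset],$$

$$\max(k\mathbf 1_X-m\mathbf 1_Y)=k-\min(k,m)\,[X\subset Y],$$

where a bracket equals 1 if its condition holds and 0 otherwise.

Terms that depend on only one pair of links vanish when summed over the other pair, because $\sum_r\alpha_r=0$. This removes the separate terms $k$ and $m$, together with the cases of an empty arc.

The correction to every word therefore depends on the frequencies only through $\min(k,m)$, while the bare term is proportional to $k$. Its coefficient is fixed by the limit $m\gg k$, which is (14). So (14) gives the complete first-order correction to (6) after the replacement

$$s_{ab}\to\frac1k\sum_{m\ge1}\min(k,m)\,\Phi(m)=\frac1k\sum_{m\ge1}m\left[\Phi(m)-\Phi(m+k)\right],$$

where $\Phi(m)=z_{ab}(\omega_m)/m$. The last form is analytic for $\mathrm{Re}\,k>0$. Its dc limit is $-\sum_mm\,\Phi'(m)=\Lambda[z_{ab}]$, which proves (15).

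For a single tunnel junction at high temperature, $\Lambda$ reduces to the known value $E_c/3T$, with $E_c=e^2/2C$.
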